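\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\newcommand\la\lambda
\newcommand\ka\kappa
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\dom\trianglerighteq
\newcommand\bbf{\mathbb F}
\newcommand\bbz{\mathbb Z}
\newcommand\bbq{\mathbb Q}
\newcommand\hhh{\mathcal H}
\newcommand\sss{\mathfrak S}
\newcommand\reg{\operatorname{reg}}
\newcommand\bm{\mathbf m}
\newcommand\bn{\mathbf n}
\newcommand\bb{\mathbf b}
\newcommand\bd{\mathbf d}

\title{Subexponential bounds and a subexponential algorithm\\ for modular decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $p$ tends to infinity with $n$, however slowly, then almost every column of the $p$-modular decomposition matrix of $\sss_n$ has entries at most $\exp(o(n))$ and can be computed in time $\exp(o(n))$. The dimensions of the corresponding simple and projective modules are given by the hook length formula to the same accuracy.
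\end{abstract}

\section{Introduction}

Let $\hhh_n$ be the Iwahori--Hecke algebra of the symmetric group $\sss_n$ over a field $\bbf$, with quantum characteristic $e<\infty$. The most important example is the group algebra $\bbf\sss_n$ in characteristic $p$, where $e=p$. The central problem is to find the decomposition numbers $d_{\la\mu}=[S^\la:D^\mu]$, and hence the dimensions of the simple modules $D^\mu$ and their projective covers $P^\mu$. In characteristic zero this is solved by Ariki's theorem \cite{ari} and the algorithm of Lascoux, Leclerc and Thibon \cite{llt}, which Fayers \cite{fay} generalised to higher levels. In positive characteristic these algorithms give only lower bounds for the $d_{\la\mu}$, and Williamson \cite{wil} showed that the bounds need not be exact even when $p^2>n$.

In this paper we obtain upper bounds, and an algorithm, which are valid in positive characteristic for almost all $\mu$. Write $f^\la=\dim S^\la$, a number given by the hook length formula. Assume that $n\gs16$, and put
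\[E=\min\{e,n^{1/4}\}.\]
We say that \emph{almost all} $e$-regular partitions of $n$ have some property if the proportion without it is $O(1/n)$, uniformly in $e$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, with
\[R=\exp\big(CnE^{-1/3}(\log E)^3\big),\]
almost all $e$-regular partitions $\mu$ of $n$ have the following properties, for every field and every Hecke parameter with quantum characteristic $e$.
\begin{enumerate}
\item There is an $e$-core $\ka$ with $n-|\ka|\ls CnE^{-1/3}(\log E)^2$ such that the simple projective module $S^\ka$ is a summand of the restriction of $D^\mu$ to $\hhh_{|\ka|}$. Every $\la$ with $d_{\la\mu}\neq0$ contains $\ka$.
\item $\sum_\la d_{\la\mu}\ls R$.
\item $R^{-1}f^\mu\ls\dim D^\mu\ls f^\mu\ls\dim P^\mu\ls Rf^\mu$.
\end{enumerate}
\end{thm}

\begin{thm}\label{alg}
There is a deterministic algorithm which, given a prime $p$ and a $p$-regular partition $\mu$ of $n$, computes all the decomposition numbers $d_{\la\mu}$ of $\bbf_p\sss_n$. For almost all $\mu$ its running time is at most
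\[\exp\big(CnE^{-1/6}(\log E)^2\big),\]
where $E=\min\{p,n^{1/4}\}$ and $C$ is an absolute constant.
\end{thm}

Both bounds are $\exp(o(n))$ as soon as $e\to\infty$. For comparison, a typical Specht module has dimension $\sqrt{n!}\exp(O(n))$ \cite{st}. There is no restriction on the weight of the block or the size of $n$ relative to $p$, so the theorems cover blocks with large non-abelian defect groups. They are statements about almost all $\mu$, and for fixed $p$ they give small exponential rates rather than subexponential bounds; we return to these limitations in Section \ref{egsec}.

Lower bounds for $\dim D^\mu$ have been given by Kleshchev, Morotti and Tiep \cite{kmt} and by Kleshchev, Larsen and Tiep \cite{klt}. These are asymptotically sharp when $n-\mu_1$ is bounded. For typical $\mu$, the ladder argument of \cite[\S2]{kmt} loses a factor exponential in $n$, as does the bound on $d_{\la\mu}$ obtained from the first step of the LLT algorithm. Special families of columns are known exactly (see for example Hemmer and Turek \cite{ht}), and Gibson, Jensen and Williamson \cite{gjw} give a general algorithm for $p$-canonical bases. We know of no earlier subexponential bound, on either the entries or the running time, for typical columns.

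Our method is to find a very large core inside $D^\mu$. The question of which cores occur is closely related to the description of Demazure crystals by Ariki, Kreiman and Tsuchioka \cite{akt}. We also need to know that the core occurs with a large multiplicity, and we prove this directly.

Section \ref{backsec} contains background. In Section \ref{keysec} we prove the branching property on which everything depends; this holds for every $\mu$. In Section \ref{typsec} we apply it to typical partitions and prove Theorem \ref{main}. The algorithm is given in Section \ref{algsec}, and Section \ref{egsec} contains an example and some remarks. An index of notation appears in Appendix \ref{app}.

\section{Background}\label{backsec}

\subsection{Conventions}

The letter $e$ always denotes the quantum characteristic, and we write $\exp$ for the exponential function. We put $I=\bbz/e\bbz$. The letter $C$ denotes a positive absolute constant, which may change from one occurrence to the next.

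\subsection{Partitions and beta-sets}

We write $\la'$ for the conjugate of a partition $\la$, and $\dom$ for the dominance order. There are at most $\exp(3\sqrt n)$ partitions of $n$. A partition is \emph{$e$-regular} if no non-zero part occurs $e$ or more times.

If $\la$ has at most $k$ non-zero parts, its \emph{beta-set} of size $k$ is $\{\la_i+k-i\mid 1\ls i\ls k\}$. The partition is an \emph{$e$-core} if and only if this set contains $b-e$ whenever it contains an integer $b\gs e$. If $\mu$ is $e$-regular and has exactly $k$ non-zero parts, then its beta-set of size $k$ consists of positive integers and does not contain $e$ consecutive integers.

\subsection{The Hecke algebra}

Let $\hhh_n$ have parameter $\xi\in\bbf^\times$, so that $e\gs2$ is minimal with $1+\xi+\dots+\xi^{e-1}=0$. We use the following standard facts from \cite[Chapters 2, 3, 5 and 6]{mat}, translated so that the simple modules are labelled by $e$-regular partitions.
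\begin{itemize}
\item We have $d_{\mu\mu}=1$, and $d_{\la\mu}=0$ unless $\mu\dom\la$. Moreover $\dim P^\mu=\sum_\la d_{\la\mu}f^\la$.
\item If $\ka$ is an $e$-core, then $S^\ka$ is simple and projective, and is not a composition factor of any other Specht module.
\item Restriction from $\hhh_n$ to $\hhh_{n-1}$ is a direct sum of exact functors $e_i$, for $i\in I$. In the Grothendieck group, $[e_iS^\la]$ is the sum of the $[S^\nu]$ with $\nu$ obtained from $\la$ by removing a node of residue $i$. Here the node $(a,b)$ has residue $b-a+e\bbz$.
\end{itemize}
By the first fact, we can write
\begin{equation}\label{inv}
[D^\mu]=\sum_{\la\dom\mu}z_\la[S^\la],\qquad z_\la\in\bbz,\quad z_\mu=1.
\end{equation}

\subsection{The truncated Fock space}

Fix an $e$-regular partition $\mu$ of $n$ with exactly $k$ non-zero parts, and let $X=\bbz[x_1,\dots,x_k]$. For $\bb=(b_1,\dots,b_k)$, let $A_\bb$ be the alternant $\det(x_i^{b_j})$. If $\la$ has at most $k$ non-zero parts, we write $A_\la$ for $A_\bb$, where $\bb$ is the beta-set of $\la$ in decreasing order. The $A_\la$ form a basis for the alternating polynomials, and so we can define a linear form $\varphi$ on these by
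\[\varphi(A_\la)=\begin{cases}z_\la&\text{if $|\la|=n$ and $\la\dom\mu$,}\\0&\text{otherwise.}\end{cases}\]

For $j\in I$ and $a\gs1$, define an operator $F_j^{(a)}$ on $X$ as follows. It sends a monomial to the sum of all the monomials obtained by choosing $a$ of the exponents which are congruent to $j$ and increasing each by $1$. This operator commutes with permutations of the variables. It sends $A_\nu$ to the sum of the $A_\la$ for which $\la$ has at most $k$ non-zero parts and is obtained from $\nu$ by adding $a$ nodes of residue $j+1-k$. So these are the usual divided powers acting on the Fock space at $q=1$. We call a product $F=F_{j_l}^{(a_l)}\cdots F_{j_1}^{(a_1)}$ a \emph{word} of \emph{length} $l$ and \emph{degree} $a_1+\dots+a_l$.

\begin{lemma}\label{word}
Suppose $\ka$ is an $e$-core with at most $k$ non-zero parts, and $F$ is a word as above with $\varphi(FA_\ka)\neq0$. Then $S^\ka$ occurs at least $a_1!\cdots a_l!$ times as a summand of the restriction of $D^\mu$ to $\hhh_{|\ka|}$.
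\end{lemma}

\begin{proof}
Put $i_t=j_t+1-k$. Nodes of the same residue can be removed in any order, and every $\la$ in (\ref{inv}) has at most $k$ non-zero parts. Hence
\[[e_{i_1}^{a_1}\cdots e_{i_l}^{a_l}D^\mu:S^\ka]=a_1!\cdots a_l!\,\varphi(FA_\ka).\]
The left-hand side is non-negative, so the non-zero integer $\varphi(FA_\ka)$ is at least $1$. Since $S^\ka$ is alone in its block and projective, these composition factors are summands.
\end{proof}

\section{A key branching property}\label{keysec}

We keep the partition $\mu$ from the last section, and write $B$ for its beta-set of size $k$. A \emph{chain system} for $\mu$ is a tuple $(B_1,\dots,B_{e-1})$ of disjoint, possibly empty, subsets of $B$ such that
\begin{itemize}
\item any two elements of $B_i$ differ by at least $e$, and
\item every element of $B_i$ is at least $i$.
\end{itemize}
The system is \emph{complete} if its union is $B$. Its \emph{compression} is the set
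\[K=\{i+he\mid 1\ls i\ls e-1,\ 0\ls h<|B_i|\}.\]
If $b$ is the $(h+1)$th smallest element of $B_i$, we define its \emph{displacement} to be $\delta(b)=b-i-he$. Displacements are non-negative, and weakly increase along each $B_i$.

For a complete chain system, $K$ is the beta-set of an $e$-core $\ka$. We then put
\[m=n-|\ka|=\sum_{b\in B}\delta(b),\qquad c_t=|\{b\in B\mid\delta(b)\gs t\}|\quad(t\gs1).\]
The main result of this section is the following.

\begin{propn}\label{key}
For any complete chain system, $S^\ka$ occurs as a summand of the restriction of $D^\mu$ to $\hhh_{n-m}$, with multiplicity at least
\[(e-1)^{-m}\prod_{t\gs1}c_t!.\]
\end{propn}

Before proving this, we record its consequences for decomposition numbers.

\begin{cory}\label{bounds}
Take a complete chain system, and put $Q=\sum_{b\in B}b^2$. Define $R_0=1$ if $m=0$, and otherwise
\[\log R_0=m\left(\frac32\log\frac nm+\log(e-1)+2+2\log\Big(1+\frac Q{m\sqrt n}\Big)\right).\]
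If $d_{\la\mu}\neq0$, then $\la$ contains $\ka$, and
\[f^\la\ls R_0\dim D^\mu,\qquad d_{\la\mu}\ls R_0.\]
\end{cory}

\begin{proof}
If $m=0$ then $\mu=\ka$, and the result is clear; so assume $m>0$. By Proposition \ref{key}, $S^\ka$ is a composition factor of the restriction of $S^\la$, so $\la$ contains $\ka$. The ordinary character $\chi^\la$ is therefore a constituent of the character induced from $\chi^\ka\times\chi^\nu$, for some partition $\nu$ of $m$. This gives $f^\la\ls\binom nm\sqrt{m!}\,f^\ka$, and hence
\begin{equation}\label{ratio}
\frac{f^\la}{\dim D^\mu}\ls\binom nm\frac{\sqrt{m!}\,(e-1)^m}{\prod_tc_t!}.
\end{equation}
Now $\log c!\gs c\log y-y$ for all $y>0$. Apply this to $c_t$ with $y=y_t=mn^{-1/2}(1+t/\sqrt n)^{-2}$. Since $\sum_ty_t\ls m$ and $\sum_tc_t=m$, we obtain
\[\sum_t\log c_t!\gs m\log\frac m{\sqrt n}-m-2\sum_tc_t\log\Big(1+\frac t{\sqrt n}\Big).\]
We have $\sum_ttc_t=\sum_b\binom{\delta(b)+1}2\ls Q$, so by Jensen's inequality the last sum is at most $m\log(1+Q/(m\sqrt n))$. Using $\log\binom nm\ls m\log(n/m)+m$ and $m!\ls m^m$, we find that the right-hand side of (\ref{ratio}) is at most $R_0$. Finally, $d_{\la\mu}\dim D^\mu\ls f^\la$.
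\end{proof}

To prove Proposition \ref{key}, we construct an operator which moves every element of $K$ to its place in $B$ in one step, and then express this operator in terms of short words.

Let $\rho$ be the multiset of residues of the elements of $K$. The essential point is that $0$ does not occur in $\rho$. A \emph{segment} is a pair $(i,d)$ with $i\in I$ and $d\gs0$; it has \emph{length} $d$ and \emph{end} $i+d\in I$. A \emph{multisegment} will mean a multiset of $k$ segments whose first coordinates form the multiset $\rho$.

Let $X_\rho\subseteq X$ be spanned by the monomials whose exponents have multiset of residues $\rho$. For a multisegment $\bm$, define $u_\bm:X_\rho\to X$ by
\[u_\bm x^\bb=\sum_\bd x^{\bb+\bd},\]
summing over all $\bd$ for which the pairs $(b_1+e\bbz,d_1),\dots,(b_k+e\bbz,d_k)$ form the multiset $\bm$. This map commutes with permutations of the variables.

Write $c_t(\bm)$ for the number of segments of $\bm$ of length at least $t$, so that $c(\bm)=(c_1(\bm),c_2(\bm),\dots)$ is a partition. Write $T(\bm)$ for the set of ends of the longest segments of $\bm$. Since $0$ does not occur in $\rho$, we have $|T(\bm)|\ls e-1$.

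The induction in the next lemma is modelled on the construction of distinguished words for the cyclic quiver by Ringel \cite{rin} and Deng and Du \cite{dd}. We keep track of the sizes of the divided powers which appear.

\begin{lemma}\label{short}
Suppose the longest segments of $\bm$ have length $h$. Then, as a map on $X_\rho$, $u_\bm$ is a $\bbz$-linear combination of products $W_h\cdots W_1$ of possibly empty words such that:
\begin{enumerate}
\item each $W_t$ has length at most $e-1$, and $W_h$ has length at most $|T(\bm)|$;
\item the degrees $w_t$ of the $W_t$ satisfy $w_1+\dots+w_t\gs c_1(\bm)+\dots+c_t(\bm)$ for all $t$, with equality for $t=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|c(\bm)|$ and, for fixed $|c(\bm)|$, downward induction on $c(\bm)$ in the dominance order. If $h=0$ then $u_\bm$ is the inclusion map, so assume $h>0$.

Since $T(\bm)$ is a non-empty proper subset of $I$, we can choose $j\notin T(\bm)$ with $j+1\in T(\bm)$. Suppose $\bm$ has $a$ segments of length $h$ with end $j+1$, and let $\bn$ be obtained by shortening each of them by $1$.

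The coefficient of $x^{\bb+\bd}$ in $F_j^{(a)}u_\bn x^\bb$ depends only on the multisegment $\bn^+$ determined by $\bb$ and $\bd$. Indeed, it is the number of ways of choosing $a$ of the $k$ segments of $\bn^+$, all of positive length and with end $j+1$, whose shortening gives $\bn$. So $F_j^{(a)}u_\bn$ is an integer combination of the maps $u_{\bn^+}$, where $\bn^+$ is obtained from $\bn$ by lengthening $a$ segments with end $j$.

Because $j\notin T(\bm)$, all the segments of $\bn$ with end $j$ have length at most $h-1$. Lengthening $a$ segments of length $h-1$ gives $\bm$, and the coefficient of $u_\bm$ is $1$, since $\bn$ has no segment of length $h$ with end $j+1$. For any other $\bn^+$, the partition $c(\bn^+)$ strictly dominates $c(\bm)$. Moreover, either the longest segments of $\bn^+$ have length $h-1$, or they have length $h$ and $T(\bn^+)\subseteq T(\bm)$. By induction $u_{\bn^+}$ has an expression of the required form; in the first case we take $W_h$ to be empty.

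It remains to consider $F_j^{(a)}u_\bn$, and we apply the inductive hypothesis to $\bn$. If $|T(\bm)|>1$, then $\bn$ has maximal length $h$ and $|T(\bn)|=|T(\bm)|-1$, so we can absorb $F_j^{(a)}$ into $W_h$. If $|T(\bm)|=1$, then $\bn$ has maximal length $h-1$, and we take $W_h=F_j^{(a)}$. In each case (2) holds, because $c(\bn)$ and $c(\bm)$ differ only in the $h$th part.
\end{proof}

\begin{lemma}\label{lead}
Let $\bm$ consist of the segments $(i+e\bbz,\delta(b))$ for $b\in B_i$ and $1\ls i\ls e-1$. Then $\varphi(u_\bm A_\ka)=\pm1$.
\end{lemma}

\begin{proof}
Let $\bb$ list $K$ in decreasing order. Then $u_\bm A_\ka=\sum_\bd A_{\bb+\bd}$, where $\bd$ runs over the distinct ways of distributing the displacements of $B_i$ among the elements of $K$ congruent to $i$, for each $i$. By the rearrangement inequality, $\sum_l(b_l+d_l)^2$ has a unique maximum, attained when the displacements increase weakly along each residue class. For this choice of $\bd$ the entries of $\bb+\bd$ form the set $B$, and so $A_{\bb+\bd}=\pm A_\mu$.

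Each other term is either zero or $\pm A_\la$, with
\[\sum_{i=1}^k(\la_i+k-i)^2<\sum_{i=1}^k(\mu_i+k-i)^2.\]
If $\la$ dominated $\mu$, convexity would give the opposite weak inequality. So $\varphi$ vanishes on all these terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $\bm$ as in Lemma \ref{lead}, so that $c_t(\bm)=c_t$. By Lemmas \ref{short} and \ref{lead}, some word $F=W_h\cdots W_1$ as in Lemma \ref{short} satisfies $\varphi(FA_\ka)\neq0$.

If $a_1,a_2,\dots$ are the exponents in $W_t$, then there are at most $e-1$ of them, and the multinomial theorem gives $a_1!a_2!\cdots\gs(e-1)^{-w_t}w_t!$. By Lemma \ref{short}(2), the decreasing rearrangement of $(w_1,\dots,w_h)$ dominates $(c_1,\dots,c_h)$. Since the factorial is log-convex, it follows that $\prod_tw_t!\gs\prod_tc_t!$. Now apply Lemma \ref{word}.
\end{proof}

We end this section by showing that it is enough to construct incomplete chain systems.

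\begin{lemma}\label{complete}
Given any chain system, we can construct in polynomial time a complete chain system whose compression contains that of the given one.
\end{lemma}

\begin{proof}
Let $b$ be the smallest element of $B$ not lying in any $B_i$. The number of elements of $B$ strictly between $b-e$ and $b$ is at most $\min\{b-1,e-2\}$, because $B$ consists of positive integers and does not contain $e$ consecutive integers. So there is an $i\ls\min\{b,e-1\}$ such that $B_i$ contains none of these elements.

If $B_i$ has an element greater than $b$, replace the smallest such element with $b$; otherwise add $b$ to $B_i$. The result is a chain system, no $|B_i|$ has decreased, and all the elements of $B$ up to and including $b$ are now covered. Repeat.
\end{proof}

\section{Typical partitions}\label{typsec}

In this section we prove the following result, and deduce Theorem \ref{main}.

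\begin{propn}\label{typ}
Almost all $e$-regular partitions $\mu$ of $n$ have a complete chain system with
\[m\ls CnE^{-1/3}(\log E)^2.\]
\end{propn}

The idea is that a typical beta-set is evenly spread on a scale much smaller than $e$, with a density which decreases from left to right. We use the standard comparison of random partitions with independent random variables \cite{fri,ver}, taking care that the estimates are uniform in $e$. Since the exceptional proportion is allowed to be $O(1/n)$, we may assume that $n$ is large.

Let $\reg(N)$ be the number of $e$-regular partitions of $N$. By Glaisher's theorem this is also the number of partitions of $N$ with no part divisible by $e$; in particular it increases weakly with $N$.

\begin{lemma}\label{tail}
Almost all $e$-regular partitions $\mu$ of $n$ satisfy
\[k\ls C\sqrt n\log E,\qquad\mu_1\ls C\sqrt n\log n\]
and
\[\mu'_j\ls C\sqrt n\exp\big(-j/(12\sqrt n)\big)+C\log n\qquad\text{for all }j\gs\sqrt n.\]
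\end{lemma}

\begin{proof}
Put $h=\lceil3\sqrt n\rceil$. The integers $y\ls h$ not divisible by $e$ have sum at least $h^2/4$. So for $N\ls n$ we have
\[N\reg(N)=\sum_{e\nmid y}\sum_{t\gs1}y\reg(N-ty)\gs\tfrac14h^2\reg(N-h),\]
and hence $\reg(N-h)\ls\frac12\reg(N)$. Iterating, we get
\[\reg(n-y)\ls2\exp(-\gamma y)\reg(n)\quad\text{for all }y\gs0,\qquad\text{where }\gamma=1/(6\sqrt n).\]

Choose $\mu$ uniformly at random, and let $m_y$ be the number of its parts equal to $y$. Deleting parts preserves $e$-regularity. So for any integers $t_y\gs0$, the probability that $m_y\gs t_y$ for all $y$ is at most $2\exp(-\gamma\sum_yyt_y)$.

Fix $j$, and put $z=\exp(\gamma j/2)$. Write $z^{m_y}=1+\sum_{t=1}^{m_y}(z^t-z^{t-1})$ and expand the product $z^{\mu_j'}=\prod_{y\gs j}z^{m_y}$. All the terms are non-negative, so
\[\mathbb E\,z^{\mu'_j}\ls2\prod_{y\gs j}\left(1+\frac{1-z^{-1}}{z^{-1}\exp(\gamma y)-1}\right)\ls2z^{\Sigma_j},\qquad\text{where }\Sigma_j=\sum_{y\gs j}\frac1{\exp(\gamma y/2)-1}.\]
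By Markov's inequality and a union bound over $j\ls n$, with probability at least $1-2n^{-2}$ we have
\begin{equation}\label{cols}
\mu'_j\ls\Sigma_j+36\sqrt n\,(\log n)/j\qquad\text{for all }j\gs1.
\end{equation}
For $j\gs\sqrt n$ we have $\Sigma_j\ls C\sqrt n\exp(-j/(12\sqrt n))$, which gives the last assertion. For $j=\lceil100\sqrt n\log n\rceil$ the right-hand side of (\ref{cols}) is less than $1$, which bounds $\mu_1$.

Finally, take $j=\lceil\sqrt n/e\rceil$. Then $\Sigma_j\ls C\sqrt n\log E$. The second term in (\ref{cols}) is also at most $C\sqrt n\log E$, as we see by considering the cases $e\ls n^{1/4}$ and $e>n^{1/4}$ separately. By $e$-regularity there are at most $(e-1)(j-1)\ls\sqrt n$ parts smaller than $j$, and the bound on $k$ follows.
\end{proof}

Fix an absolute constant $A\gs24$ large enough that, with
\[Y=A\sqrt n\log E,\]
the bound on $k$ in Lemma \ref{tail} gives $k\ls Y/2$. Put $\tau_j=\sum_{i>j}\mu'_i$. For $\mu$ as in that lemma, summation gives
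\begin{equation}\label{tau}
\tau_j\ls Cn\exp\big(-j/(12\sqrt n)\big)+C\sqrt n(\log n)^2\qquad(j\gs\sqrt n).
\end{equation}
An element $b=\mu_i+k-i$ of $B$ which exceeds $Y$ satisfies $\mu_i>Y/2$ and $b\ls2\mu_i$. Using the identities $\sum_{\mu_i>y}\mu_i=y\mu'_{y+1}+\tau_y$ and $\sum_i\mu_i^2=\sum_j(2j-1)\mu'_j$, we deduce that
\begin{equation}\label{big}
\sum_{b\in B,\ b>Y}b\ls CnE^{-1/3},\qquad\sum_{b\in B}b^2\ls Cn^{3/2}E.
\end{equation}

Now we consider the local distribution of $B$. Put $\ell=\lceil E^{2/3}\rceil$ and $J=\lceil Y/\ell\rceil$. For $0\ls j<J$ define the $j$th \emph{cell} to be $\{j\ell+1,\dots,(j+1)\ell\}$, and let $N_j$ be the number of elements of $B$ in this cell.

\begin{lemma}\label{even}
There is an absolute constant $E_0$ such that if $E\gs E_0$, then for almost all $\mu$ there are real numbers $\bar N_0\gs\dots\gs\bar N_{J-1}$ with
\[\sum_{j<J}|N_j-\bar N_j|\ls J\sqrt\ell.\]
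\end{lemma}

\begin{proof}
Let $P(x)=\prod_{y\gs1}(1-x^y)^{-1}$, so that $\sum_N\reg(N)x^N=P(x)/P(x^e)$. We use the standard bound
\begin{equation}\label{euler}
P(\exp(-\beta))\ls\exp(\pi^2/(6\beta))\qquad(\beta>0).
\end{equation}
Take $x=\exp(-\beta)$ with $\beta=\pi/\sqrt{6n_1}$, where $n_1=n-A_1n^{3/4}$ for an absolute constant $A_1$ to be chosen.

Consider the random variable which takes the value $N$ with probability proportional to $\reg(N)x^N$. Its mean is $\sum_{e\nmid y}y/(\exp(\beta y)-1)$. By comparison with an integral, this lies between $n_1-\beta^{-1}-n_1/e$ and $n_1$. The variance is at most $Cn^{3/2}$. So if $A_1$ is large enough, Chebyshev's inequality shows that the variable lies between $n-Cn/E$ and $n$ with probability at least $\frac12$. Since $\reg$ is weakly increasing, we get
\[\tfrac12P(x)/P(x^e)\ls(n+1)\reg(n)\,x^{n-Cn/E}.\]
Applying (\ref{euler}) to $P(x^e)$, and noting that $\sqrt n/E\gs n^{1/4}$, we obtain
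\begin{equation}\label{count}
\reg(n)\,x^n\gs P(x)\exp(-C\sqrt n/E).
\end{equation}

Now form a random set $\mathcal B\subseteq\bbz$ by including each $y$ independently with probability $x^{y+1/2}/(1+x^{y+1/2})$. For a partition $\mu$, the probability that $\mathcal B=\{\mu_i-i\mid i\gs1\}$ is $x^{|\mu|}/Z$. Here, by the Jacobi triple product identity,
\[Z=\prod_{y\gs0}(1+x^{y+1/2})^2=P(x)\sum_{s\in\bbz}x^{s^2/2}\ls Cn^{1/4}P(x).\]
So by (\ref{count}), an event of probability $\epsilon$ for $\mathcal B$ occurs for a proportion at most $\epsilon\exp(C\sqrt n/E)$ of the $e$-regular partitions of $n$.

For each $k\in\{1,\dots,n\}$, let $N_j^{k}$ be the number of elements of $\mathcal B+k$ in the $j$th cell, and let $\bar N_j^k$ be its mean. Then $\bar N^k_j$ decreases with $j$. Each $N_j^k$ has variance at most $\ell/4$, so $\sum_j|N_j^k-\bar N_j^k|$ has mean at most $J\sqrt\ell/2$. This sum is a function of $J\ell$ independent indicator variables, and changing one of them changes it by at most $1$. By the bounded differences inequality \cite{mcd}, it exceeds $J\sqrt\ell$ with probability at most $\exp(-J/2)$.

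If $\mathcal B$ corresponds to a partition with exactly $k$ non-zero parts, then $N_j^k=N_j$. So the exceptional proportion is at most
\[n\exp(C\sqrt n/E-J/2).\]
Since $J\gs12\sqrt n\,E^{-2/3}\log E$, this is at most $n\exp(-n^{1/3})$ when $E$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typ}]
If $E<E_0$, apply Lemma \ref{complete} to the empty chain system. Since $m\ls n$ and $E\gs2$, the result holds for a suitable $C$. So assume that $E\gs E_0$, and that $\mu$ satisfies the conclusions of Lemmas \ref{tail} and \ref{even}. Put
\[s=\lceil e/\ell\rceil+1,\qquad t=\lfloor(e-1)/s\rfloor.\]
Then
\begin{equation}\label{loss}
0\ls\ell-t\ls3\ell^2/e+1\ls C\ell E^{-1/3}.
\end{equation}

For $0\ls r<s$ and $1\ls u\ls t$, define $B_{rt+u}$ as follows: for each $j<J$ with $j\equiv r\pmod s$ and $N_j\gs u$, it contains the $u$th smallest element of $B$ in the $j$th cell. Let the remaining $B_i$ be empty. We have $rt+u\ls st\ls e-1$. Any two elements of $B_{rt+u}$ differ by more than $(s-1)\ell\gs e$, and each element is at least $r\ell+u\gs rt+u$. So this is a chain system. Let $K_0$ be its compression.

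Let $(N_j^*)_{j<J}$ be obtained from the sequence $(\min\{N_j,t\})_{j<J}$ by putting the terms in each congruence class of indices modulo $s$ into decreasing order. Then $N^*_{r+hs}$ is the number of $u$ with $|B_{rt+u}|>h$. Since $rt+u+he\gs t(r+hs)$, we get
\[\sum_{b\in K_0}b\gs t\sum_{j<J}jN_j^*.\]
Sorting a sequence into decreasing order cannot increase its $\ell^1$-distance from a weakly decreasing sequence. Applying this in each congruence class, and using Lemma \ref{even}, we find that
\[\sum_j|N_j^*-\bar N_j|\ls J\sqrt\ell+J(\ell-t),\qquad\text{and so}\qquad\sum_j|N_j-N_j^*|\ls2J\sqrt\ell+J(\ell-t).\]

Now complete the chain system using Lemma \ref{complete}. The new compression contains $K_0$, so
\begin{align*}
m&\ls\sum_{b\in B,\ b>Y}b+\ell\sum_j(j+1)N_j-t\sum_jjN_j^*\\
&\ls\sum_{b\in B,\ b>Y}b+J\ell^2+(\ell-t)J^2\ell+J\ell\sum_j|N_j-N_j^*|\\
&\ls\sum_{b\in B,\ b>Y}b+J\ell^2+2(\ell-t)J^2\ell+2J^2\ell^{3/2}.
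\end{align*}
We have $J\ell\ls2Y$ and $E^{2/3}\ls\ell\ls2n^{1/6}$. So (\ref{big}) and (\ref{loss}) give $m\ls CY^2E^{-1/3}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $e>n$ then every partition of $n$ is an $e$-core, and we take $\ka=\mu$. So assume $e\ls n$; this implies that $e\ls E^4$. Take $\mu$ satisfying the conclusions of Proposition \ref{typ} and Lemma \ref{tail}. These conditions depend only on $n$ and $e$. Part (1) follows from Proposition \ref{key} and Corollary \ref{bounds}.

By (\ref{big}), if $m>0$ then the number $R_0$ in Corollary \ref{bounds} satisfies $\log R_0\ls Cm\log(3nE/m)$. The right-hand side increases with $m$ for $m\ls n$, so
\[\log R_0\ls CnE^{-1/3}(\log E)^3.\]
Corollary \ref{bounds} now gives
\[\sum_\la d_{\la\mu}\ls R_0\exp(3\sqrt n),\qquad f^\mu\ls R_0\dim D^\mu,\qquad\dim P^\mu\ls R_0^2\exp(3\sqrt n)\dim D^\mu.\]
The inequalities $\dim D^\mu\ls f^\mu\ls\dim P^\mu$ hold because $d_{\mu\mu}=1$. Parts (2) and (3) follow on enlarging $C$.
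\end{proof}

\section{The algorithm}\label{algsec}

Now take $\hhh_n=\bbf_p\sss_n$, so that $e=p$. If $p>n$ the decomposition matrix is the identity, so assume $p\ls n$. Our algorithm uses the classical method of computing ranks of contravariant forms. Corollary \ref{bounds} shows that only weight spaces close to the highest weight are needed, and these are small.

Put $N=\mu_1$. Let $\Delta(\alpha)$ and $L(\alpha)$ denote the Weyl module and the simple module for $GL_N$ in characteristic $p$ with highest weight $\alpha$, and let $\sigma_1,\dots,\sigma_{N-1}$ be the simple roots. We use two standard facts.
\begin{itemize}
\item If $\mu\dom\la$, then $d_{\la\mu}=[\Delta(\la'):L(\mu')]$ \cite[Chapter 6]{green}.
\item Consider the Verma module over $\bbq$ with highest weight $\alpha$. The ordered monomials in the divided powers of the negative root vectors, applied to the highest weight vector, give a basis for its $\beta$-weight space. The Gram matrix $G(\alpha,\beta)$ of the contravariant form in this basis has integer entries. Its rank over $\bbq$ is $\dim\Delta(\alpha)_\beta$, and its rank over $\bbf_p$ is $\dim L(\alpha)_\beta$ \cite[II.8.17]{jan}.
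\end{itemize}
The algorithm is as follows.
\begin{enumerate}
\item Construct a complete chain system as in the proof of Proposition \ref{typ}. (The construction can be carried out for every $\mu$.) If $m=0$, then $d_{\la\mu}=\delta_{\la\mu}$; stop.
\item Put $\Gamma_j=\min\{m,\tau_j\}$ for $1\ls j<N$. List the set $\Pi$ of partitions $\alpha$ of $n$ such that $\alpha-\mu'=\sum_jg_j\sigma_j$ with $0\ls g_j\ls\Gamma_j$ for all $j$.
\item For all $\alpha\dom\beta$ in $\Pi$, compute $G(\alpha,\beta)$ and its ranks over $\bbq$ and $\bbf_p$.
\item Solve the unitriangular system
\[\dim\Delta(\alpha)_\beta=\sum_{\nu\in\Pi}[\Delta(\alpha):L(\nu)]\dim L(\nu)_\beta\qquad(\alpha,\beta\in\Pi).\]
Return $d_{\la\mu}=[\Delta(\la'):L(\mu')]$ if $\la'\in\Pi$, and $d_{\la\mu}=0$ otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{alg}]
First we check that the output is correct. Suppose $d_{\la\mu}\neq0$. Then $\la'\dom\mu'$, and the coefficient of $\sigma_j$ in $\la'-\mu'$ is $\sum_{i\ls j}(\la'_i-\mu'_i)$. This is at most $\tau_j$. It is also at most $m$, since $\la$ and $\mu$ both contain $\ka$. So $\la'\in\Pi$. Furthermore, if $\alpha\dom\nu\dom\beta$ with $\alpha,\beta\in\Pi$, then $\nu\in\Pi$; so the equations in step 4 are valid.

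Next we estimate the sizes of the matrices. Let $M$ be the number of multisets of positive roots whose sum is $\sum_jg_j\sigma_j$ with $g_j\ls\Gamma_j$ for all $j$. Each $G(\alpha,\beta)$ in step 3 has at most $M$ rows. Put $v_j=\exp(-\Gamma_j^{-1/2})$. The sequence $(\Gamma_j)$ is weakly decreasing, so $v_i\cdots v_j\ls v_i^{j-i+1}$ for $i\ls j$. Using (\ref{euler}), we obtain
\[M\ls\prod_jv_j^{-\Gamma_j}\prod_{i\ls j}(1-v_i\cdots v_j)^{-1}\ls\prod_jv_j^{-\Gamma_j}P(v_j)\ls\exp\Big(3\sum_j\sqrt{\Gamma_j}\Big).\]
For almost all $\mu$, Proposition \ref{typ}, Lemma \ref{tail} and (\ref{tau}) give
\[\sum_j\sqrt{\Gamma_j}\ls Y\sqrt m+\sum_{Y<j<N}\sqrt{\tau_j}\ls Y\sqrt m+Cn/E+Cn^{3/4}(\log n)^2\ls CnE^{-1/6}(\log E)^2.\]

Finally, we check that each $G(\alpha,\beta)$ can be found in time polynomial in $M$ and $n$. We tabulate the action of each matrix unit $U$ on each ordered monomial $y$ in the negative root vectors, whenever $y$ and $Uy$ have weights in the range counted by $M$. We do this by induction on the number $d$ of factors in $y$.

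Write $y=Vy_1$, where $V$ is the first factor. Either $Uy$ is already an ordered monomial, or we use
\[Uy=V(Uy_1)+[U,V]y_1.\]
Here $Uy_1$ and $[U,V]y_1$ are already known. Every term of $Uy_1$ has fewer than $d$ factors, except possibly for the monomial obtained by reordering $Uy_1$; and multiplying that monomial by $V$ gives an ordered monomial. So each entry in the table costs polynomially many arithmetic operations. The Gram matrices are obtained by applying positive root vectors from the table and dividing by factorials.

All the monomials involved have at most $n^2$ factors. A product of $d$ matrix units can be ordered using at most $d^2$ transpositions, each of which creates at most two shorter products. Hence the integers that occur have $n^{O(1)}$ digits. Ranks can be computed in polynomial time, and there are at most $\exp(3\sqrt n)$ partitions to consider. So the total running time is $(M\exp(\sqrt n))^{O(1)}$, which gives the stated bound.
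\end{proof}

\section{An example and further remarks}\label{egsec}

\subsection{An example}

Take $e=3$ and $\mu=(5,3,2,1)$, so that $B=\{1,3,5,8\}$. The sets $B_1=\{1,5,8\}$ and $B_2=\{3\}$ form a complete chain system. Its compression is $\{1,2,4,7\}$, giving $\ka=(4,2,1^2)$ and $m=3$. The multisegment in Lemma \ref{lead} is $\{(1,0),(1,1),(1,1),(2,1)\}$, and the induction in Lemma \ref{short} gives $u_\bm=F_1^{(2)}F_2^{(1)}$. We have
\[u_\bm A_\ka=A_{(5,3,2,1)}+A_{(5,2^3)}+A_{(4,3,2^2)}.\]
So over any field the restriction of $D^\mu$ to $\hhh_8$ has at least two summands isomorphic to $S^{(4,2,1^2)}$. In general the expression for $u_\bm$ involves negative coefficients, so that the proof shows that a suitable word exists without specifying one.

\subsection{James's conjecture}

James's conjecture predicted that when $p^2>n$, the simple modules for $\bbf_p\sss_n$ have the same dimensions as the simple modules for the complex Hecke algebra at a primitive $p$th root of unity. Although this is false \cite{wil}, Theorem \ref{main} applies to both algebras with the same exceptional set. So in this range the two dimensions agree up to a factor $\exp(O(n^{11/12}(\log n)^3))$, for almost all $\mu$. They agree up to a factor $\exp(o(n))$ under the much weaker assumption that $p\to\infty$.

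\subsection{Open questions}

We have not tried to optimise the exponents $1/3$ and $1/6$. There are three more serious limitations.

First, for fixed $p$ we obtain only an upper bound for the exponential growth rate of a typical column; we do not determine this rate.

Second, Corollary \ref{bounds} is useful only when $\mu$ is close to a core, and it gives nothing new for partitions such as $(n)$. Part (3) of Theorem \ref{main} cannot hold for all $\mu$: for $\bbf_p\sss_n$ with $p$ odd, the sign module is labelled by a partition with $p-1$ almost equal parts, whose Specht module has dimension $(p-1)^{n+o(n)}$ for fixed $p$. We do not know whether part (2) holds for all $\mu$.

Third, we have worked only in level $1$. Lemma \ref{short} depends on one residue being absent from the compressed beta-set, and for a multipartition the components need not have an absent residue in common. An extension to the Ariki--Koike algebras underlying \cite{fay} would need a way around this.

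\appendix
\section{Index of notation}\label{app}

\begin{tabular}{ll}
$E$&$\min\{e,n^{1/4}\}$\\
$f^\la$&dimension of the Specht module $S^\la$\\
$k$, $B$&number of non-zero parts of $\mu$, and its beta-set\\
$A_\la$&alternant corresponding to $\la$\\
$\varphi$&linear form determined by the class of $D^\mu$\\
$F_j^{(a)}$&divided power operator\\
$K$, $\ka$&compression of a chain system, and the corresponding core\\
$\delta(b)$&displacement of $b$\\
$m$&$n-|\ka|$\\
$c_t$&number of displacements which are at least $t$\\
$u_\bm$&operator attached to the multisegment $\bm$\\
$T(\bm)$&set of ends of the longest segments of $\bm$\\
$\reg(N)$&number of $e$-regular partitions of $N$\\
$\tau_j$&$\sum_{i>j}\mu'_i$\\
$Y$&$A\sqrt n\log E$\\
$\ell$, $J$&length and number of the cells\\
$N_j$&number of elements of $B$ in the $j$th cell\\
$\Gamma_j$&$\min\{m,\tau_j\}$
\end{tabular}

\end{document}
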